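\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\GPo}{G_{\mathrm{Po}}}
\newcommand{\nuc}{\nu_{\mathrm{crit}}}

\title{A short proof of the law of large numbers for the largest component of a hyperbolic random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fountoulakis and M\"uller proved that, in the hyperbolic random graph of Krioukov et al., the proportion of vertices in the largest component converges in probability to a constant $c(\alpha,\nu)$ and no other component has linear size. They also described how $c$ varies with the parameters. We give a short, self-contained proof of their theorem for all $\alpha,\nu>0$, including the line $\alpha=1$ and the critical point on it. We treat the limiting percolation model as a problem of covering the real line by edges. Over an interval that is covered by low edges, all large components coincide. The phase transition, the continuity of $c$ and the law of large numbers then follow from three elementary estimates of the probability that an interval is not covered.

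\medskip\noindent
\texttt{keywords}: hyperbolic random graphs, giant component, continuum percolation, random covering

\noindent
\emph{2020 AMS Subj.\ Class.}: 05C80; 60D05, 60K35
\end{abstract}

\section{Introduction}

When a sparse random graph looks locally like an infinite random graph, one expects the share of its vertices in the largest component to approach the percolation probability of the limit. The upper bound is routine. For the lower bound one must show that components which are locally large do merge, and this depends on the model; see van der Hofstad~\cite{Hofstad}.

This paper concerns the model of complex networks proposed by Krioukov et al.~\cite{Krioukov}, in which random points of a hyperbolic disk are joined when they are close. It has a parameter $\alpha$ that governs the tail of the degrees and a parameter $\nu$ that governs their mean. Bode, Fountoulakis and M\"uller~\cite{BFM} showed that there is a giant component for $\alpha<1$, that there is none for $\alpha>1$, and that for $\alpha=1$ the answer depends on $\nu$. Fountoulakis and M\"uller~\cite{FM} then proved a law of large numbers for all parameters, by comparison with a continuum percolation model. Their proof uses an exploration process, a Peierls argument, the FKG inequality, uniqueness of the infinite component, a continuity argument of van den Berg and Keane, and several finite-volume approximations with variance estimates. It takes the case $\alpha>1$ from~\cite{BFM}.

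More is now known for $\frac12<\alpha<1$. Kiwi and Mitsche~\cite{KM} found the order of the second largest component. Jorritsma, Komj\'athy and Mitsche~\cite{JKM} obtained the law of large numbers from their analysis of cluster sizes in a large class of spatial graphs. These results do not give the law of large numbers for $\alpha=1$, and we know of no second proof in that case. Recently Gracar and Lees~\cite{GL} established a phase transition in a related model on the line, which is a subgraph of the continuum model at $\alpha=1$. Their subcritical argument is based on cut points.

Our aim is to prove the whole theorem of~\cite{FM} from one geometric lemma about cut points, without the tools listed above.

\subsection{The Krioukov--Papadopoulos--Kitsak--Vahdat--Bogu\~n\'a model}

Fix $\alpha,\nu>0$, let $N>\nu$ be an integer and put $R:=2\log(N/\nu)$. In the hyperbolic plane of curvature $-1$, take $N$ independent points with polar coordinates $(r,\vartheta)$ about an origin $O$. The angle $\vartheta$ is uniform, and the radius $r\in[0,R]$ is independent of it with distribution function
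\begin{equation}\label{eq:F}
F(r):=\frac{\cosh(\alpha r)-1}{\cosh(\alpha R)-1}=\frac{\sinh^2(\alpha r/2)}{\sinh^2(\alpha R/2)}.
\end{equation}
The graph $G(N;\alpha,\nu)$ joins two of these points when their distance is at most $R$. By the hyperbolic cosine rule, the distance $d$ between points with radii $r,r'$ and relative angle $\varphi\in[0,\pi]$ satisfies
\begin{equation}\label{eq:cos}
\cosh d=\cosh(r-r')+2\sinh r\,\sinh r'\,\sin^2(\varphi/2).
\end{equation}
We need the following observation from~\cite{BFM}, and include a proof.

\begin{lemma}\label{lem:mono}
For $\alpha\le\alpha'$ there is a coupling in which $G(N;\alpha',\nu)\subseteq G(N;\alpha,\nu)$.
\end{lemma}

\begin{proof}
Write each radius as $F^{-1}(u)$ with $u$ uniform on $(0,1)$. Since $t\coth t$ is increasing, $\partial_\alpha\log F(r)=r\coth(\alpha r/2)-R\coth(\alpha R/2)\le0$. So lowering $\alpha$ moves each point straight towards $O$. Move the points one at a time. No edge is lost, because the ball of radius $R$ about any vertex is convex and contains $O$.
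\end{proof}

\subsection{Results}

Let $L_1(G)$ and $L_2(G)$ be the numbers of vertices in the largest and second largest components of a graph $G$.

\begin{theorem}[Fountoulakis and M\"uller~\cite{FM}]\label{thm:main}
There is a function $c:(0,\infty)^2\to[0,1]$ such that, for all $\alpha,\nu>0$, the graph $G=G(N;\alpha,\nu)$ satisfies
\[
L_1(G)/N\to c(\alpha,\nu)\qquad\text{and}\qquad L_2(G)/N\to0
\]
in probability as $N\to\infty$. Moreover:
\begin{enumerate}
\item $c=0$ whenever $\alpha>1$;
\item $c>0$ whenever $\alpha<1$;
\item for some $\nuc\in(0,\infty)$, we have $c(1,\nu)=0$ for $\nu<\nuc$ and $c(1,\nu)>0$ for $\nu>\nuc$;
\item $c=1$ exactly when $\alpha\le\frac12$;
\item $c$ is continuous at each point outside $\{1\}\times[\nuc,\infty)$ and discontinuous at each point of $\{1\}\times(\nuc,\infty)$;
\item on $(\frac12,1)\times(0,\infty)$ the function $c$ decreases strictly in $\alpha$ and increases strictly in $\nu$, and $c(1,\cdot)$ increases strictly on $(\nuc,\infty)$.
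\end{enumerate}
\end{theorem}

\subsubsection*{Notation}
Throughout, $\beta:=\nu/\pi$ and $t_+:=\max(t,0)$. The scales $n$ and $m$ are positive real numbers. Implied constants may depend on $\alpha$ and $\nu$. We write a.a.s.\ for ``with probability tending to one as $N\to\infty$'', and $o_p(N)$ for a random variable whose ratio to $N$ tends to zero in probability.

\subsubsection*{Tools and outline}
The continuum model lives above a line. Call a point of the line an $n$-cut if no edge between vertices of height at most $n$ passes over it, and let $p_n$ be the probability that $[0,n]$ contains an $n$-cut. In Section~\ref{sec:model} we show that all large components over an interval without cuts coincide (Lemma~\ref{lem:bridge}), and we estimate $p_n$:
\begin{itemize}
\item $p_n$ decays quickly if $\alpha<1$, or if $\alpha=1$ and $\nu$ is large (Lemma~\ref{lem:fast});
\item $p_n\to0$ if $\alpha\ge1$ and the model percolates (Lemma~\ref{lem:key});
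\item $p_n$ is bounded away from $0$ if $\alpha>1$, or if $\alpha=1$ and $\nu<\pi$ (Lemma~\ref{lem:sub}).
\end{itemize}
Section~\ref{sec:c} deduces properties (i)--(vi), and Section~\ref{sec:transfer} the law of large numbers. We quote only the Mecke formula and the ergodic theorem, as stated in Section~\ref{sec:perc}.

Several ideas are borrowed. The continuum model, the fact that crossing edges lie in one component (which underlies Lemma~\ref{lem:nest}), and the passage from a Poisson to a fixed number of vertices come from~\cite{FM}. So does the device of removing all high vertices at a constant cost in probability, which recalls the work of Aizenman and Newman~\cite{AN}. We parametrise the model by uniform marks, as is usual for weight-dependent random connection models~\cite{GLM}. The second moment computation in Lemma~\ref{lem:sub} is classical in random covering; see Mandelbrot~\cite{Mandelbrot} and Shepp~\cite{Shepp}. Gracar and Lees~\cite{GL} also find cuts by a second moment and trap components between two of them, and they reach the same condition $\beta<1$ in their model. Lemma~\ref{lem:upper} is the standard upper bound from local convergence~\cite{Hofstad}. What we add is Lemma~\ref{lem:bridge}, and the reduction of the theorem through it to estimates on $p_n$.

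\section{A continuum percolation model}\label{sec:model}

Let $V\subseteq\Rr\times(0,\infty)$ be a set of points $v=(x(v),h(v))$, and call $h(v)$ the \emph{height} of $v$. We say that $v$ lies \emph{over} a set $I\subseteq\Rr$ if $x(v)\in I$. The word \emph{between} refers to the strict order of $x$-coordinates. Assume that these coordinates are distinct and that only finitely many points lie over any bounded interval. The graph $\Gamma(V)$ has vertex set $V$, and $vw$ is an edge when
\[
|x(v)-x(w)|\le\sqrt{h(v)h(w)}.
\]

\begin{lemma}\label{lem:nest}
Let $ab$ be an edge of $\Gamma(V)$, and let $K$ be a component that does not contain it. If some vertex of $K$ lies between $a$ and $b$, then every vertex of $K$ lies between $a$ and $b$ and is lower than both.
\end{lemma}

\begin{proof}
The connection rule shows at once that a vertex which lies between the ends of an edge, and is at least as high as one end, is adjacent to the other end. Hence every vertex of $K$ between $a$ and $b$ is lower than both. Suppose that $K$ has an edge $vw$ with $v$ between $a$ and $b$ and $w$ not. Then one of $a,b$ lies between $v$ and $w$ and is higher than $v$. It is therefore adjacent to $w$, a contradiction.
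\end{proof}

The \emph{shadow} of an edge $ab$ is the closed interval with endpoints $x(a)$ and $x(b)$. An \emph{$n$-edge} is an edge whose ends both have height at most $n$, so its shadow has length at most $n$. An \emph{$n$-cut} of $V$ is a real number that lies in the shadow of no $n$-edge. A vertex $v$ \emph{escapes at scale $n$} if its component is not contained in the box
\[
Q_n(v):=[x(v)-n,\,x(v)+n]\times(0,n].
\]

\begin{lemma}\label{lem:bridge}
Suppose that $[s,t]$ contains no $n$-cut of $V$. Then one component of $\Gamma(V)$ contains every vertex over $[s,t]$ that escapes at scale $n$, and also a vertex over $[t,\infty)$.
\end{lemma}

\begin{proof}
Only finitely many $n$-edges have a shadow that meets $[s,t]$. Choose a minimal family $a_1b_1,\dots,a_kb_k$ of them whose shadows cover $[s,t]$, ordered by their left ends $a_i$. By minimality,
\[
x(a_i)<x(a_{i+1})\le x(b_i)<x(b_{i+1})\qquad(1\le i<k).
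\]
So either $a_{i+1}=b_i$, or $a_{i+1}$ lies between $a_i$ and $b_i$ while its neighbour $b_{i+1}$ does not. By Lemma~\ref{lem:nest}, all $k$ edges belong to one component $B$. Clearly $x(b_k)\ge t$.

A vertex $v\notin B$ over $[s,t]$ lies between $a_i$ and $b_i$ for some $i$. By Lemma~\ref{lem:nest} its whole component lies between $a_i$ and $b_i$ and below height $n$, and so inside $Q_n(v)$.
\end{proof}

\subsection{Percolation}\label{sec:perc}

Let $\Pc$ be a Poisson process of intensity one on $\Rr\times(0,1)$. Give the point $(x,u)$, with \emph{mark} $u$, the height
\[
h:=\beta u^{-1/\alpha},
\]
identify it with $(x,h)$, and put $\Gamma:=\Gamma(\Pc)$. Up to a change of coordinates this is the model of~\cite{FM}. The same process $\Pc$ serves for all parameters. Every height increases strictly when $\alpha$ decreases or $\nu$ increases, so no edge is then lost.

Add a \emph{root} $o$ at $x=0$ with an independent uniform mark. Its height $H$ satisfies $\Pp(H>t)=\min\{1,(\beta/t)^\alpha\}$. Statements about $o$ refer to the graph $\Gamma(\Pc\cup\{o\})$. Define
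\begin{align*}
c=c(\alpha,\nu)&:=\Pp(\text{the component of $o$ is infinite}),\\
c_n=c_n(\alpha,\nu)&:=\Pp(\text{$o$ escapes at scale $n$}),\\
p_n=p_n(\alpha,\nu)&:=\Pp(\text{$[0,n]$ contains an $n$-cut of $\Pc$}).
\end{align*}
Each box holds finitely many vertices, so $c_n\downarrow c$ as $n\to\infty$.

We use two standard facts about a property of a vertex in the configuration that is invariant under horizontal shifts.
\begin{itemize}
\item[(M)] \emph{Mecke formula}~\cite[Chapter~4]{LP}. The expected number of vertices over $[0,N]$ with the property is $N\,\Pp(o\text{ has it})$. Also, the expected number of ordered pairs of distinct points of $\Pc$ in a measurable subset of $(\Rr\times(0,1))^2$ is the Lebesgue measure of that subset.
\item[(E)] \emph{Ergodic theorem} (see~\cite[Chapter~2]{MR}). The process $\Pc$ is ergodic under horizontal shifts. Hence the number of vertices over $[0,N]$ with the property, divided by $N$, tends a.s.\ to $\Pp(o\text{ has it})$.
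\end{itemize}

A given point of height $h$ has a Poisson number of neighbours in $\Pc$, with mean $2\sqrt h\,\Ee\sqrt H$. If $\alpha\le\frac12$ this mean is infinite, and $o$ a.s.\ has infinite degree. If $\alpha>\frac12$ it is finite, all degrees are a.s.\ finite, and the given point is isolated with positive probability.

For $m\ge n$, consider the region
\[
T_{n,m}:=\{(x,h):h>m,\ |x|\le3\sqrt{nh}\,\}.
\]
It contains every point of height above $m$ that is adjacent to some point of $[-2n,2n]\times(0,n]$. If $\alpha>\frac12$ and $m\ge\beta$, then
\begin{equation}\label{eq:T}
\Ee|\Pc\cap T_{n,m}|=6\sqrt n\;\Ee\big[\sqrt H;\,H>m\big]=O\big(n^{1/2}m^{1/2-\alpha}\big).
\end{equation}

\begin{lemma}\label{lem:fast}
If $\alpha<1$, then $p_n=O(n^{-A})$ for every $A>0$, uniformly for $(\alpha,\nu)$ in compact subsets of $(0,1)\times(0,\infty)$. If $\alpha=1$ and $\beta\ge24$, then $p_n=O(n^{-2})$.
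\end{lemma}

\begin{proof}
Let $t$ be a power of two with $\max(2,\beta)\le t\le n/2$. There are $\log_2n-O(1)$ such $t$. Each of the rectangles
\[
[-t/4,\,0]\times(t,2t]\qquad\text{and}\qquad[1,\,1+t/4]\times(t,2t]
\]
contains on average $\mu_t:=\frac14(1-2^{-\alpha})\beta^\alpha t^{1-\alpha}$ vertices. If both are occupied then, since $1+t/2\le t$, there is an $n$-edge whose shadow contains $[0,1]$. Different values of $t$ give disjoint rectangles. A union bound over unit intervals therefore gives
\[
p_n\le\lceil n\rceil\prod_t\min\{1,\,2e^{-\mu_t}\}.
\]
If $\alpha<1$, then $\mu_t\to\infty$ as $t\to\infty$, locally uniformly in the parameters, so all but $O(1)$ of the factors are below $2^{-A-1}$. If $\alpha=1$ and $\beta\ge24$, then every factor is at most $2e^{-3}<2^{-3}$.
\end{proof}

\begin{lemma}\label{lem:approx}
For all parameters, $0\le c_n-c\le3\sum_{k\ge0}p_{2^kn}$. In particular $c>0$ if $\alpha<1$, or if $\alpha=1$ and $\beta\ge24$.
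\end{lemma}

\begin{proof}
Suppose that $o$ escapes at scale $n$ and that $[0,3n]$ contains no $n$-cut. By Lemma~\ref{lem:bridge}, $o$ is connected to a vertex over $[3n,\infty)$, and so it escapes at scale $2n$. Thus $c_n-c_{2n}\le3p_n$, and summing over the scales $2^kn$ gives the inequality. In the two cases named, Lemma~\ref{lem:fast} now yields $c\ge\Pp(H>n)-O(n^{-2})$. This is positive for large $n$, because $\Pp(H>n)=(\beta/n)^\alpha$ and $\alpha\le1$.
\end{proof}

The next lemma is what allows us to treat the whole line $\alpha=1$, with no information about the critical point.

\begin{lemma}\label{lem:key}
If $\alpha\ge1$ and $c>0$, then $p_n\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Consider three events: there is an $n$-cut $s\in[-2n,-n]$; there is an $n$-cut $t\in[n,2n]$; and $\Pc\cap T_{n,n}=\emptyset$. They depend on the points in the regions $[-3n,0]\times(0,n]$, $[0,3n]\times(0,n]$ and $T_{n,n}$ respectively, so they are independent. The first two have probability $p_n$. Since $\alpha\ge1$, estimate~\eqref{eq:T} shows that the third has probability at least some constant $\eta>0$ for all large $n$.

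If all three occur, then the vertices over $[s,t]$ and all their neighbours have height at most $n$. An edge from one of these vertices to a vertex not over $[s,t]$ would be an $n$-edge with $s$ or $t$ in its shadow, so there is no such edge. Hence
\[
\eta\,p_n^2\le\Pp(\text{no vertex over $[-n,n]$ lies in an infinite component}).
\]
Since $c>0$, the right-hand side tends to zero by (E).
\end{proof}

\begin{lemma}\label{lem:sub}
If $\alpha>1$, or if $\alpha=1$ and $\beta<1$, then $\inf_np_n>0$, and consequently $c=0$.
\end{lemma}

\begin{proof}
To each vertex $v$ with $h(v)\le n$ attach the closed interval of length $h(v)$ centred at $x(v)$. As $\sqrt{hh'}\le(h+h')/2$, the shadow of an $n$-edge is covered by the intervals of its two ends. So any point that these intervals leave uncovered is an $n$-cut. Let $X$ be the Lebesgue measure of the uncovered part of $[0,n]$.

A given point is uncovered with probability $q:=\exp(-\Ee[H;H\le n])$. The expected number of intervals that contain two given points at distance $s\le n$ is
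\[
\Ee\big[(H-s)_+;\,H\le n\big]\le g(s):=\int_s^n\Pp(H>t)\dd t,
\]
so both points are uncovered with probability at most $q^2e^{g(s)}$. By the Cauchy--Schwarz inequality,
\[
\frac1{p_n}\le\frac1{\Pp(X>0)}\le\frac{\Ee X^2}{(\Ee X)^2}\le\frac2n\int_0^ne^{g(s)}\dd s.
\]
If $\alpha>1$, then $g\le\Ee H<\infty$. If $\alpha=1$ and $\beta<1$, then $e^{g(s)}\le(n/s)^\beta$, and the right-hand side is at most $2/(1-\beta)$. In both cases $\inf_np_n>0$, and Lemma~\ref{lem:key} forces $c=0$.
\end{proof}

\section{The function $c(\alpha,\nu)$}\label{sec:c}

Parts (i) and (ii) of Theorem~\ref{thm:main} are contained in Lemmas~\ref{lem:sub} and~\ref{lem:approx}. Since $c(1,\cdot)$ is non-decreasing, the same lemmas give (iii), with $\nuc:=\inf\{\nu:c(1,\nu)>0\}\in[\pi,24\pi]$. Part (iv) holds because $o$ has infinite degree a.s.\ if $\alpha\le\frac12$, and is isolated with positive probability otherwise.

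\subsection{Strict monotonicity}

Part (vi) follows from (ii), (iii) and the next lemma.

\begin{lemma}\label{lem:strict}
Suppose that $\frac12<\alpha'\le\alpha$, $\nu'\ge\nu$ and $(\alpha',\nu')\ne(\alpha,\nu)$. If $c(\alpha,\nu)>0$, then $c(\alpha',\nu')>c(\alpha,\nu)$.
\end{lemma}

\begin{proof}
For a mark $u$, let $A_u$ be the set of $x\in\Rr$ for which the point $(x,u)$ is adjacent to a vertex of an infinite component of $\Gamma$. Define $A_u'\supseteq A_u$ in the same way for $(\alpha',\nu')$. The root has finite degree, so $c(\alpha,\nu)=\int_0^1\Pp(0\in A_u)\dd u$, and likewise for $(\alpha',\nu')$.

The set $A_u$ is a union of closed intervals, one for each vertex in an infinite component. It is a.s.\ non-empty by (E). It is a.s.\ closed, because $\Ee\sqrt H<\infty$ implies that only finitely many of the intervals meet any bounded set. With positive probability $0\notin A_u$, and then $\Rr\setminus A_u$ contains an open interval with an endpoint in $A_u$.

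All heights are strictly larger for $(\alpha',\nu')$, so $A_u'$ contains a neighbourhood of each point of $A_u$. Thus $A_u'\setminus A_u$ has positive Lebesgue measure with positive probability. By Fubini's theorem and shift invariance, $\Pp(0\in A_u'\setminus A_u)>0$. Now integrate over $u$.
\end{proof}

\subsection{Continuity and discontinuity}

\begin{lemma}\label{lem:cont}
For each $n$, the function $c_n$ is continuous on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Fix $(\alpha,\nu)$. Almost surely no height equals $n$, and no pair of vertices satisfies the connection rule with equality. Then each statement of the form ``$vw$ is an edge'' or ``$v\in Q_n(o)$'' keeps its truth value in some neighbourhood of $(\alpha,\nu)$. By bounded convergence, it suffices to show that a.s.\ finitely many such statements decide, near $(\alpha,\nu)$, whether $o$ escapes.

If $o$ escapes at $(\alpha,\nu)$, a finite path witnesses this. If not, its component $K$ is finite, and so we may assume $\alpha>\frac12$. Fix $\alpha_1\in(\frac12,\alpha)$ and $\nu_1>\nu$. Any edge present for parameters near $(\alpha,\nu)$ is present for $(\alpha_1,\nu_1)$, where all degrees are finite. So only finitely many pairs need to be inspected to confirm that $K$ is still the component of $o$.
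\end{proof}

We can now prove (v). The function $c=\inf_nc_n$ is upper semicontinuous and non-negative, so it is continuous at every point where it vanishes. This covers $\alpha>1$ and $\{1\}\times(0,\nuc)$. On $(0,1)\times(0,\infty)$, Lemmas~\ref{lem:fast} and~\ref{lem:approx} show that $c_n\to c$ locally uniformly, so $c$ is continuous there too. Finally, $c$ is positive on $\{1\}\times(\nuc,\infty)$ and zero for $\alpha>1$, which gives the discontinuities.

\section{Transferring to $G(N;\alpha,\nu)$: proof of Theorem~\ref{thm:main}}\label{sec:transfer}

Assume $\alpha>\frac12$ until the final paragraph of this section. Let $V$ be the set of points of $\Pc$ over $[0,N]$, and let $V_m$ consist of those of height at most $m$. Place $(x,u)\in V$ in the hyperbolic plane at
\[
(r,\vartheta):=\big(F^{-1}(u),\,2\pi x/N\big),
\]
and let $\GPo$ be the graph on $V$ that joins points at hyperbolic distance at most $R$. This is the model of Krioukov et al.\ with a Poisson number of vertices of mean $N$.

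\subsection{Comparing the two connection rules}

Consider two points of $V$ with coordinates $x,x'$, heights $h,h'$ and radii $r,r'$. They are adjacent in $\Gamma$ when $|x-x'|\le\ell:=\sqrt{hh'}$. By~\eqref{eq:cos}, they are adjacent in $\GPo$ when $\min\{|x-x'|,\,N-|x-x'|\}\le\Delta$, where
\[
\Delta:=\frac N\pi\arcsin\sqrt{\min(1,S)},\qquad S:=\frac{\cosh R-\cosh(r-r')}{2\sinh r\,\sinh r'}.
\]
Both $\ell$ and $\Delta$ depend on the points only through their marks.

\begin{lemma}\label{lem:delta}
We always have $\Delta\le\frac N\pi\arcsin\min(1,\pi\ell/N)$. If $\alpha\le1$ and $m=o(N)$, then $\Delta\ge\big(1-O(m^\alpha N^{-2\alpha})\big)\ell$ uniformly over $h,h'\le m$.
\end{lemma}

\begin{proof}
Put $\rho:=(1-e^{-\alpha r})/(1-e^{-\alpha R})\in[1-e^{-\alpha r},1]$, and define $\rho'$ likewise. The equation $u=F(r)$ can be written as $\beta e^{R-r}=h\rho^{2/\alpha}$. Since $e^{-R}=(\pi\beta/N)^2$, it follows that
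\[
\sigma:=e^{R-r-r'}=(\pi\ell/N)^2(\rho\rho')^{2/\alpha}\le(\pi\ell/N)^2.
\]
Expanding the hyperbolic functions gives
\[
S=\sigma\cdot\frac{1-e^{r-r'-R}}{1-e^{-2r'}}\cdot\frac{1-e^{r'-r-R}}{1-e^{-2r}}.
\]
If $\sigma\le1$, that is, if $r+r'\ge R$, then both fractions are at most $1$. So $\min(1,S)\le\min(1,\sigma)$ in all cases, which proves the upper bound.

Now let $h,h'\le m=o(N)$. Then $S\le\sigma<1$ for large $N$, and $e^{-r},e^{-r'}\le me^{-R}/\beta=O(m/N^2)$. Since $r,r'\le R$, the two fractions are at least $1-e^{-r'}$ and $1-e^{-r}$ respectively. As $\alpha\le1$, the fractions and the numbers $\rho,\rho'$ are all $1-O(m^\alpha N^{-2\alpha})$. The lower bound follows from $\arcsin t\ge t$.
\end{proof}

Call an edge of $\GPo$ \emph{extra} if it is not an edge of $\Gamma$.

\begin{lemma}\label{lem:edges}
The expected number of extra edges is $o(N)$. If $\alpha\le1$ and $1\le m=o(N^{2\alpha-1})$, then a.a.s.\ $\Gamma(V_m)\subseteq\GPo$.
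\end{lemma}

\begin{proof}
Below, expectations of functions of $\ell$ and $\Delta$ are over two independent uniform marks. Note that $\Ee\ell=(\Ee\sqrt H)^2<\infty$.

Positions $0\le x<x'\le N$ give an extra edge only if $\ell<x'-x\le\Delta$ or $N-(x'-x)\le\Delta$. By (M), the expected number of extra edges is at most
\[
N\,\Ee\big[(\Delta-\ell)_++\Delta^2/N\big].
\]
By Lemma~\ref{lem:delta}, the integrand tends to zero for fixed marks and is at most $2\Delta\le\pi\ell$. Dominated convergence proves the first claim.

An edge of $\Gamma(V_m)$ is missing from $\GPo$ only if $\Delta<x'-x\le\ell$. By (M) and Lemma~\ref{lem:delta}, the expected number of missing edges is at most $N\cdot O(m^\alpha N^{-2\alpha})\cdot\Ee\ell=O(mN^{1-2\alpha})=o(1)$.
\end{proof}

\subsection{The two largest components}

\begin{lemma}\label{lem:lower}
For every $\eps>0$, a.a.s.\ $L_1(\GPo)\ge(c-\eps)N$.
\end{lemma}

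\begin{proof}
We may assume $c>0$. Then $\alpha\le1$ by Lemma~\ref{lem:sub}, so $\kappa:=2\alpha-1\in(0,1]$. We first choose scales $n\le m$, tending to infinity with $N$, such that
\begin{equation}\label{eq:scales}
Np_n/n\to0,\qquad n=o(m^\kappa),\qquad m=o(N^\kappa).
\end{equation}
If $\alpha<1$, then $m=N^{\kappa/2}$ and $n=N^{\kappa^2/4}$ work, by Lemma~\ref{lem:fast}. If $\alpha=1$, then $\delta:=\max\{N^{-1/2},\,\sup_{t\ge\sqrt N}\sqrt{p_t}\}$ tends to zero by Lemma~\ref{lem:key}, and we take $n=\delta N$ and $m=\sqrt\delta\,N$. In that case $Np_n/n\le\delta$.

The interval $I:=[2m,N-2m]$ contains an $n$-cut of $\Pc$ with probability at most $\lceil N/n\rceil p_n=o(1)$. An $n$-edge whose shadow meets $I$ has both ends in $V_m$, so a.a.s.\ $I$ contains no $n$-cut of $V_m$ either. By Lemmas~\ref{lem:bridge} and~\ref{lem:edges}, a.a.s.\ all vertices over $I$ that escape at scale $n$ in $\Gamma(V_m)$ lie in one component of $\GPo$. It remains to count these vertices.

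Call $v$ \emph{bad} if $h(v)>n$ or if the horizontal translate of $T_{n,m}$ by $x(v)$ contains a point of $\Pc$. By (M), \eqref{eq:T} and~\eqref{eq:scales}, the expected number of bad vertices in $V$ is at most
\[
N\big(\Pp(H>n)+O(\sqrt{n/m^\kappa}\,)\big)=o(N).
\]
Together with (E) and $m=o(N)$, this shows that $cN+o_p(N)$ vertices over $I$ lie in infinite components of $\Gamma$ and are not bad.

Let $v$ be such a vertex. Take a path in $\Gamma$ from $v$ that leaves $Q_n(v)$, and stop it at its first vertex $w$ outside this box. Since $v$ is not bad, $h(w)\le m$. Hence $|x(w)-x(v)|\le n+\sqrt{nm}\le2m$. So the path lies in $V_m$, and $v$ escapes at scale $n$ in $\Gamma(V_m)$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $\eps>0$, a.a.s.\ $L_1(\GPo)+L_2(\GPo)\le(c+\eps)N$.
\end{lemma}

\begin{proof}
Choose $k$ so that the component of $o$ has more than $k$ vertices with probability less than $c+\eps/2$. By (E), a.a.s.\ at most $(c+\eps/2)N$ vertices of $V$ lie in components of $\Gamma$ with more than $k$ vertices. Any other vertex of $V$ has a component of at most $k$ vertices in $\GPo$ as well, unless an extra edge touches its component in $\Gamma$. Each extra edge accounts for at most $2k$ such exceptions. By Lemma~\ref{lem:edges}, at most $(c+\eps/2)N+o_p(N)$ vertices lie in components of $\GPo$ with more than $k$ vertices. The sum $L_1+L_2$ exceeds this count by at most $2k$.
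\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Properties (i)--(vi) were proved in Section~\ref{sec:c}. For the convergence, take an infinite sequence of independent points, distributed as in the model, and an independent Poisson variable $Z$ of mean $N$. Realise $G=G(N;\alpha,\nu)$ on the first $N$ points and $\GPo$ on the first $Z$. Neither $L_1$ nor $L_1+L_2$ decreases when vertices are added, so
\begin{align*}
\Pp(Z\le N)\;\Pp\big(L_1(G)<(c-\eps)N\big)&\le\Pp\big(L_1(\GPo)<(c-\eps)N\big),\\
\Pp(Z\ge N)\;\Pp\big((L_1+L_2)(G)>(c+\eps)N\big)&\le\Pp\big((L_1+L_2)(\GPo)>(c+\eps)N\big).
\end{align*}
The first factor in each line tends to $\frac12$, and the right-hand sides tend to zero by Lemmas~\ref{lem:lower} and~\ref{lem:upper}. Hence $L_1(G)/N\to c$ and $L_2(G)/N\to0$ in probability when $\alpha>\frac12$.

Finally let $\alpha\le\frac12$, so that $c(\alpha,\nu)=1$. By (iv) and (v), for each $\eps>0$ there is an $\alpha'>\frac12$ with $c(\alpha',\nu)>1-\eps$. Lemma~\ref{lem:mono} and the case just proved show that a.a.s.\ $L_1(G)\ge(1-\eps)N$, and then $L_2(G)\le\eps N$.
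\end{proof}

\section{Discussion}

The proof shows that the continuum model percolates exactly when $p_n\to0$, provided $\alpha\ne1$. For $\alpha=1$ it shows that percolation implies $p_n\to0$, and that is all the law of large numbers requires. In particular the argument applies at $(1,\nuc)$ without deciding whether $c(1,\nuc)>0$, as is conjectured in~\cite{FM}. We have not tried to optimise the bounds $\pi\le\nuc\le24\pi$.

Lemma~\ref{lem:nest} depends on the order of the line and on the sharp threshold in the connection rule. The method therefore does not extend as it stands to positive temperature or to higher dimensions, both of which are allowed in~\cite{JKM}.

\end{document}
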